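\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[The optimal spectral gap]{Square-tiled surfaces and Lyapunov exponents: The optimal spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lyapunov exponents of a square-tiled surface of genus $g$ with $N$ squares satisfy $1-\lambda_{k+1}\geq ck^2/(gN)$, and we construct Teichm\"uller curves in the principal stratum which attain this order for all $k$ at once. Hence the smallest gap $1-\lambda_2$ among surfaces with at most $N$ squares has order $N^{-2}$. For an arbitrary ergodic $SL_2(\R)$-invariant probability measure we bound the gap from below by means of the Siegel--Veech constant, optimally up to a logarithm.
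\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $(X,\omega)$ be a compact Riemann surface of genus $g\geq2$ with a nonzero holomorphic one-form, and let $\Omega\mathcal M_g(m_1,\dots,m_n)$ be the stratum determined by the orders of its zeros. An ergodic $SL_2(\R)$-invariant probability measure $\mu$ on the area one locus has Kontsevich--Zorich exponents
$$1=\lambda_1\geq\lambda_2\geq\dots\geq\lambda_g\geq0 .$$
We call $(X,\omega)$ \emph{square-tiled with $N$ squares} if it is a cover of degree $N$ of $(\C/\Z[i],dz)$ branched only over $0$. Its orbit is then closed and projects to a Teichm\"uller curve. The exponents of the surface are those of the invariant measure on this orbit.

Forni proved that $\lambda_2<1$ \cite{Fo}. The gap $1-\lambda_2$ is the power saving in the equidistribution of typical straight lines on the surface \cite{Zo}\cite{Fo}, and Athreya and Forni obtained a positive saving which depends only on the stratum \cite{AF}. These results do not say how small the gap can be. The smallest gaps that we know of in the literature have order $1/g$. They occur for square-tiled cyclic covers \cite{EKZ}; for hyperelliptic components the gap is known to be $O(1/g)$ \cite{EKMZ}. Yu and Zuo bounded the Harder--Narasimhan slopes of the Hodge bundle of a Teichm\"uller curve \cite{YZ}. Their bound gives a gap of order at least $1/g$, and at least $1/2$ in the principal stratum, under the assumption that the nonzero exponents are normalized degrees of line bundle summands.

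We determine the order of the smallest gap for square-tiled surfaces. Throughout, $c$ and $C$ denote positive absolute constants which may change from line to line, and $1\leq k\leq g-1$.

\begin{theorem}[Theorem \ref{main}]
A square-tiled surface of genus $g$ with $N$ squares satisfies
$$\lambda_{k+1}\leq 1-c\,\frac{k^2}{gN}.$$
\end{theorem}

\begin{theorem}[Theorem \ref{sharp}]
For every $n\geq1$ there is a square-tiled surface $X_n$ in $\Omega\mathcal M_g(1^{2g-2})$, with $g=2n+1$ and $N=8n$, such that for all $k$
$$\lambda_{k+1}\geq 1-C\,\frac{k^2}{gN}.$$
\end{theorem}

So the least value of $1-\lambda_2$ among surfaces with at most $N$ squares has order $N^{-2}$. Among square-tiled surfaces of genus at most $g$ whose vertices are all zeros, it has order $g^{-2}$ (Corollary \ref{order}). In particular there is no general lower bound of order $1/g$, even in the principal stratum.

The proof of the first theorem also applies to other measures. By the Siegel--Veech formula \cite{Ve}\cite{EM}, there is a finite constant $c_\mu>0$ such that for every $L>0$ the $\mu$-average number of unoriented saddle connections of length at most $L$ is $c_\mu L^2$.

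\begin{theorem}[Theorem \ref{sv}]
Every ergodic $SL_2(\R)$-invariant probability measure $\mu$ in genus $g$ satisfies
$$\lambda_{k+1}\leq 1-c\,\min\Big\{1,\frac{k^2}{c_\mu\log(2g/k)}\Big\}.$$
\end{theorem}

The surfaces $X_n$ show that this is optimal up to the logarithm. They suggest that $1-\lambda_2\geq c/g^2$ for every $\mu$. We do not prove this: our bounds involve $N$ or $c_\mu$ as well as the genus.

For the upper bounds we filter the space of holomorphic forms $f\omega$ by vanishing conditions on $\re f$ at points of the Voronoi graph. On each step of the filtration, $\im f$ controls $f$. Controlling a harmonic function by its conjugate through a Poincar\'e inequality weighted by the distance to the boundary is a classical device, see \cite{BS}; here the zeros of $\omega$ play the role of the boundary. The surfaces $X_n$ are cyclic covers of the Eierlegende Wollmilchsau, whose infinite cyclic covers were considered by Hooper and Weiss \cite{HW}. We estimate their exponents with invariant complex cones, as in Ruelle's work on analyticity of exponents \cite{Ru}.

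\section{Lyapunov exponents}
Let $dA=\frac i2\omega\wedge\overline\omega$, and let $A$ be the area of $X$. Denote by $\mathcal H$ the space of meromorphic functions $f$ such that $f\omega$ is holomorphic, with the norm of $L^2(dA)$. The map $f\mapsto[\re(f\omega)]$ identifies $\mathcal H$ with $H^1(X,\R)$ and its Hodge norm. Consider the real quadratic form
\begin{equation}\label{form}
q(f)=\re\int_Xf^2\,dA=\|f\|^2-2\|\im f\|^2 .
\end{equation}
Since $q(if)=-q(f)$, its eigenvalues are $\pm\sigma_1,\dots,\pm\sigma_g$, with $1=\sigma_1\geq\dots\geq\sigma_g\geq0$. They do not change when $\omega$ is rescaled.

\begin{theorem}[Forni \cite{Fo}, see also \cite{FMZ}]\label{variation}
Along the Teichm\"uller geodesic flow, the derivative of the squared Hodge norm of a parallel class is $-2q(f)$, where $f$ represents the class at the given time.
\end{theorem}

The opposite convention for the flow changes the sign, which does not matter here.

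\begin{lemma}\label{control}
We have $1-\lambda_{k+1}\geq\frac12\int(1-\sigma_{\lceil k/2\rceil+1})\,d\mu$.
\end{lemma}
\begin{proof}
By Theorem \ref{variation}, the logarithmic derivative of the Hodge volume of a parallel $j$-frame is the trace of $-q$ on its span. For $j\leq g$ this is at most $\sigma_1+\dots+\sigma_j$. The theorems of Oseledets and Birkhoff give $\sum_{i\leq j}\lambda_i\leq\int\sum_{i\leq j}\sigma_i\,d\mu$. Therefore
$$k(1-\lambda_{k+1})\geq\sum_{i=2}^{k+1}(1-\lambda_i)\geq\int\sum_{i=2}^{k+1}(1-\sigma_i)\,d\mu\geq\frac k2\int(1-\sigma_{\lceil k/2\rceil+1})\,d\mu.\qedhere$$
\end{proof}

\section{The Voronoi graph}
Let $\Sigma$ be the set of zeros of $\omega$, and $r(x)$ the flat distance from $x$ to $\Sigma$. We recall the Voronoi decomposition from \cite[Section 4]{MS}. The points having at least two shortest segments to $\Sigma$ form a finite graph $G$ with straight edges and vertices of valence at least three. Extending the shortest segments until they reach $G$ gives a deformation retraction $p:X\setminus\Sigma\to G$. So $G$ is connected, and its number of edges lies between $2g$ and $3(2g-2+|\Sigma|)\leq12g$.

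Each edge $e$ is dual to an edge of the Delaunay decomposition, which is a saddle connection; let $\ell_e$ be its length. Distinct edges give distinct saddle connections. In suitable Euclidean coordinates, $e=\{0\}\times[y_0,y_1]$, and the part of $X$ lying over $e$ consists of the two triangles with base $e$ and apexes at the zeros $(\pm\ell_e/2,0)$. Thus $r^2=y^2+\ell_e^2/4$ on $e$. Define two measures on $G$ by
$$dm=\frac{\ell_e}2\,dy,\qquad d\rho=\frac{dy}{\ell_e\,r^2}\qquad\text{on }e.$$
Then $m=p_*(dA)$ has total mass $A$, and
\begin{equation}\label{resistance}
\rho(e)\leq2\pi\ell_e^{-2}.
\end{equation}

For $f\in\mathcal H$ write $f=u+iv$ and $f'=df/\omega$. For $x\notin\Sigma$ and $|w|<r(x)$, let $x+w$ be the endpoint of the segment from $x$ with holonomy $w$. The map $w\mapsto x+w$ need not be injective. Put
$$M(x)=\max_{|w|\leq r(x)/2}|f'(x+w)|.$$

\begin{lemma}\label{gradient}
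We have $\int_Xr^2M^2\,dA\leq C\|v\|^2$.
\end{lemma}
\begin{proof}
The function $w\mapsto v(x+w)$ is harmonic for $|w|<r(x)$, and $|\nabla v|=|f'|$. The interior gradient estimate gives
$$r(x)^2M(x)^2\leq\frac C{r(x)^2}\int_{|w|<3r(x)/4}v(x+w)^2\,dw .$$
Integrate over $x$ and substitute $x'=x+w$. For fixed $w$ this substitution is injective and preserves area. On the domain of integration we have $r(x)/4\leq r(x')\leq2r(x)$, so $|w|<3r(x')$ and $r(x)^{-2}\leq4r(x')^{-2}$. The integral over $w$ is therefore at most $Cv(x')^2$.
\end{proof}

\begin{lemma}\label{trace}
We have
$$\int_Gr^2|f'|^2\,dm\leq C\|v\|^2,\qquad \|u\|^2\leq2\int_Gu^2\,dm+C\|v\|^2.$$
\end{lemma}
\begin{proof}
Fix one of the triangles. For $x$ on its base and $0<t\leq1$, let $x_t$ be the point at the fraction $t$ of the way from the apex to $x$. Then $r(x_t)=t\,r(x)$ and $dA=t\,dt\,dm$. For $t\geq3/4$ the segment from $x_t$ to $x$ has length at most $r(x_t)/2$, so $|f'(x)|\leq M(x_t)$. Integrating over $3/4\leq t\leq1$ and using Lemma \ref{gradient} gives the first inequality.

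Put $\phi(t)=u(x_t)-u(x)$. Since $\phi(1)=0$, integration by parts gives
$\int_\varepsilon^1\phi^2t\,dt\leq\int_\varepsilon^1|\phi\phi'|t^2\,dt$. By Cauchy--Schwarz, and letting $\varepsilon\to0$,
$$\int_0^1\phi^2\,t\,dt\leq\int_0^1\phi'^2\,t^3\,dt\leq\int_0^1r(x_t)^2|f'(x_t)|^2\,t\,dt .$$
Hence $\|u-u\circ p\|^2\leq C\|v\|^2$ by Lemma \ref{gradient}. The second inequality follows.
\end{proof}

Order the edges by increasing $\ell_e$. Let $R_h$ be the sum of $\ell_e^{-2}$ over all edges except the first $h$.

\begin{proposition}\label{pointwise}
If $h\geq0$, $j\geq1$ and $2h+j\leq g-1$, then
$$1-\sigma_{2h+j+1}\geq c\,\min\Big\{1,\frac{j^2}{AR_h}\Big\}.$$
\end{proposition}
\begin{proof}
Call the first $h$ edges \emph{exceptional}, and let $\rho'$ be the restriction of $\rho$ to the other edges. By \eqref{resistance}, $0<\rho'(G)\leq2\pi R_h$.

Choose a closed walk in $G$ which traverses each edge exactly twice, and pull back all functions and measures to it. The measure $m/A+\rho'/\rho'(G)$ has mass $4$ on the walk. Cut the walk into $j$ arcs of equal mass. Each arc $I$ satisfies
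$$m(I)\leq4A/j,\qquad\rho'(I)\leq8\pi R_h/j .$$
Let $V\subset\mathcal H$ consist of the functions whose real part vanishes at the initial points of the $j$ arcs and at the endpoints of the exceptional edges. It is a real subspace of codimension at most $2h+j$. Let $f\in V$.

Cut an exceptional edge $e$ at $y=0$, if it contains this point. After a reflection, each part is an interval $[a,b]$ with $a\geq0$ and $u(b)=0$. Integration by parts gives $\int_a^bu^2\,dy\leq4\int_a^by^2u_y^2\,dy$. Since $|y|\leq r$,
$$\int_eu^2\,dm\leq4\int_er^2|f'|^2\,dm .$$

Now let $x\in I$ lie on a non-exceptional edge. Follow $I$ backwards from $x$ until its initial point or an exceptional edge is reached. There $u$ vanishes, so Cauchy--Schwarz gives
$$u(x)^2\leq2\rho'(I)\int_Ir^2|f'|^2\,dm .$$
Integrate this over such $x\in I$, sum over the arcs, and add the exceptional edges. We get
$$\int_Gu^2\,dm\leq C\Big(1+\frac{AR_h}{j^2}\Big)\int_Gr^2|f'|^2\,dm .$$
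By Lemma \ref{trace}, $\|f\|^2\leq C(1+AR_h/j^2)\|v\|^2$ for all $f\in V$. The proposition follows from \eqref{form} and the min-max principle.
\end{proof}

\section{Upper bounds}
\begin{theorem}\label{main}
A square-tiled surface of genus $g$ with $N$ squares satisfies
$$\lambda_{k+1}\leq 1-c\,\frac{k^2}{gN}.$$
\end{theorem}
\begin{proof}
Give each square area one, so that $A=N$. For $B\in SL_2(\R)$, the holonomies of the saddle connections of $B\cdot(X,\omega)$ lie in the lattice $B\Z^2$. On a finite cover of the orbit this lattice is well defined and is distributed by the Haar probability measure. By Siegel's mean value formula, it contains a nonzero vector of length less than $1/2$ with probability at most $\pi/8<1/2$.

So $R_0\leq48g$ with probability at least $1/2$. Apply Proposition \ref{pointwise} with $h=0$ and $j=\lceil k/2\rceil$. Euler's formula gives $N>2g-2$, hence $k^2\leq gN$, and we obtain $1-\sigma_{j+1}\geq ck^2/(gN)$ on this event. Lemma \ref{control} finishes the proof.
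\end{proof}

\begin{theorem}\label{sv}
Every ergodic $SL_2(\R)$-invariant probability measure $\mu$ in genus $g$ satisfies
$$\lambda_{k+1}\leq 1-c\,\min\Big\{1,\frac{k^2}{c_\mu\log(2g/k)}\Big\}.$$
\end{theorem}
\begin{proof}
Here $A=1$. Put $k'=\lceil k/2\rceil$, $h=\lfloor k'/4\rfloor$ and $j=k'-2h$. Then $j\geq k/4$ and $h+1\geq k/8$. Define $0<a<b$ by
$$a^2=\frac{h+1}{4c_\mu},\qquad b^2=\frac g{c_\mu}.$$
By Markov's inequality, with probability at least $3/4$ there are at most $h$ saddle connections of length at most $a$. In that case
$$R_h\leq12g\,b^{-2}+\sum_{a<|s|\leq b}|s|^{-2},$$
where $s$ runs over the saddle connections. The last sum has mean
$$2c_\mu\log(b/a)\leq c_\mu\log(32g/k).$$
A second use of Markov's inequality shows that $R_h\leq Cc_\mu\log(2g/k)$ with probability at least $1/2$. Now apply Proposition \ref{pointwise} and Lemma \ref{control}.
\end{proof}

\section{Sharpness}
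In this section $X$ is the Eierlegende Wollmilchsau. It has genus $3$ and $8$ squares, its four vertices are the simple zeros of $\omega$, and its Veech group is $SL_2(\Z)$ \cite{HS}. Write
$$H^1(X,\Sigma;\R)=T\oplus F,$$
where $T$ is spanned by $\re\omega$ and $\im\omega$, and $F$ consists of the classes whose absolute part has zero cup product with $T$. Both summands are invariant under the affine group.

\begin{theorem}[Matheus--Yoccoz \cite{MY}]
The affine group of $X$ acts on $F$ through a finite group.
\end{theorem}

Let $\Gamma$ be the group of affine maps which fix $\Sigma$ pointwise and act trivially on $F$. A translation in $\Gamma$ acts trivially on cohomology, so it is the identity. Thus the derivative identifies $\Gamma$ with a subgroup of finite index in $SL_2(\Z)$, and $T$ is isomorphic to its standard representation.

Choose a primitive class in $H^1(X,\Z)$ having zero cup product with $T$, and lift it to $\kappa\in H^1(X,\Sigma;\Z)$. Then $\kappa\in F$, so $\Gamma$ fixes $\kappa$. Let $X_n\to X$ be the unramified cyclic cover defined by $\kappa$ modulo $n$. It is connected and has $8n$ squares, genus $2n+1$ and simple zeros. The group $\Gamma$ lifts to $X_n$, and
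\begin{equation}\label{split}
H^1(X_n,\C)=\bigoplus_{j\bmod n}H^1(X,\chi_{2\pi ij/n}),
\end{equation}
where $\chi_z$ is the rank one local system with monodromy $e^{z\kappa}$.

We place these representations in a holomorphic family. Let $\Pi$ be the groupoid of homotopy classes of paths in $X$ with endpoints in $\Sigma$, and put
$$Z_z=\{\beta:\Pi\to\C\mid\beta(\gamma\gamma')=\beta(\gamma)+e^{z\kappa(\gamma)}\beta(\gamma')\}=H^1(X,\Sigma;\chi_z).$$
An element $\varphi\in\Gamma$ acts by $\beta\mapsto\beta\circ\varphi^{-1}$. For $e^z\neq1$ the groups $H^0(X,\chi_z)$ and $H^2(X,\chi_z)$ vanish. So $\dim Z_z=8$, and there is an exact sequence
\begin{equation}\label{exact}
0\to\C^\Sigma\to Z_z\to H^1(X,\chi_z)\to0,
\end{equation}
with trivial action on $\C^\Sigma$. At $z=0$ the dimension jumps to $9$.

\begin{lemma}\label{family}
On a disc around $0$ there is a holomorphic family of representations $\pi_z:\Gamma\to GL_8(\C)$, real for real $z$, such that:
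\begin{enumerate}
\item $\pi_z\cong Z_z$ for $z\neq0$;
\item $\pi_0(\gamma)=\gamma\oplus1$ on $\C^2\oplus\C^6$;
\item every parabolic element of $\Gamma$ has a positive power $\tau$ such that $(\pi_z(\tau)-1)^2=0$ for all $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
An element of $Z_z$ is given by its values on the $16$ edges of the tiling, subject to one relation for each square. So $Z_z$ is the kernel of an $8\times16$ matrix of integer Laurent polynomials in $e^z$. Over the discrete valuation ring of convergent real power series, the kernel of this matrix is saturated, hence a direct summand of rank $8$. A basis of it spans a holomorphic subbundle over a small disc. Its fiber is $Z_z$ for $z\neq0$, and is a hyperplane $Z'\subset Z_0$ at $0$.

Each $\varphi\in\Gamma$ acts on the edge values by Laurent polynomials in $e^z$. By continuity it preserves the subbundle. This defines $\pi_z$ and gives (1).

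The intersection $Z'\cap T_\C$ is nonzero and invariant, and $T_\C$ is irreducible. So $Z'=T_\C\oplus(Z'\cap F_\C)$. A constant real change of basis gives (2).

A parabolic element has a power $\tau$ which is a product of powers $l_i$, all of the same sign, of the Dehn twists about the cores $c_i$ of the cylinders in its fixed direction. Since $\tau$ fixes $\kappa$,
$$0=\int_X(\tau^*\kappa-\kappa)\cup\kappa=\pm\sum_il_i\kappa(c_i)^2 .$$
So $\kappa(c_i)=0$ for all $i$. The groupoid $\Pi$ is generated by the saddle connections parallel to the cylinders, which are fixed by $\tau$, and by those crossing a single cylinder. For a crossing connection $\gamma$ we have $\tau\gamma=c^{\pm l_i}\gamma$, where $c$ is a boundary loop of the cylinder. Hence $\beta(\tau\gamma)=\beta(\gamma)\pm l_i\beta(c)$. Thus $\beta\circ\tau-\beta$ depends only on the values of $\beta$ on parallel connections, and it vanishes on them. This proves (3).
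\end{proof}

Put $R=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $L=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. Fix a set $\mathcal T\ni1$ of representatives for $\Gamma\backslash SL_2(\Z)$. Given positive integers $a_1,b_1,a_2,b_2,\dots$, write
$$w_l=R^{a_1}L^{b_1}\cdots R^{a_l}L^{b_l}=\gamma_lt_l,\qquad\gamma_l\in\Gamma,\quad t_l\in\mathcal T.$$

\begin{proposition}\label{growth}
There is $\theta_0>0$ such that for all such sequences, all $l\geq1$ and all real $\theta$ with $|\theta|\leq\theta_0$,
$$\log\|\pi_{i\theta}(\gamma_l)\|\geq(1-C\theta^2)\log\|w_l\|-C .$$
\end{proposition}
\begin{proof}
Write $\hat t=t\oplus1$. For $t\in\mathcal T$, $U\in\{R,L\}$ and $a\geq1$, write $tU^a=\delta t'$ with $\delta\in\Gamma$ and $t'\in\mathcal T$, and put
$$B_z=\hat t^{-1}\pi_z(\delta)\hat t'.$$
Then $B_0=U^a\oplus1$. By Lemma \ref{family}(3) there is $d\geq1$, the same for all $t$ and $U$, such that $tU^dt^{-1}\in\Gamma$ and $\pi_z(tU^dt^{-1})=1+N_z$ with $N_z^2=0$. Consequently
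$$\pi_z(\delta)=(1+\lfloor a/d\rfloor N_z)\,\pi_z(\delta'),$$
where $\delta'$ belongs to a fixed finite set. So $\|B_z-B_0\|\leq Ca|z|$ for small $z$.

Multiplying these matrices in pairs, we obtain $\pi_z(\gamma_l)\hat t_l=P_1(z)\cdots P_l(z)$. Each factor is holomorphic, real for real $z$, and satisfies
\begin{equation}\label{block}
P(0)=\begin{pmatrix}1+ab&a\\b&1\end{pmatrix}\oplus1,\qquad\|P(z)-P(0)\|\leq Cab|z|,
\end{equation}
with $(a,b)=(a_i,b_i)$ for $P=P_i$.

Let $\mathcal D$ be the set of vectors $(1,s,y)\in\C\oplus\C\oplus\C^6$ with $\operatorname{dist}(s,[0,1])\leq1/4$ and $\|y\|\leq1$. For such a vector,
$$P(0)(1,s,y)=D\cdot(1,s',y/D),\qquad D=1+a(b+s),\quad s'=\frac{b+s}D.$$
We have $\re D\geq1+3ab/4\geq7/4$ and $|D|\leq4ab$. The map $s\mapsto s'$ sends $[0,1]$ into itself, and its derivative $D^{-2}$ has modulus at most $1/3$. Hence
$$\operatorname{dist}(s',[0,1])\leq1/12,\qquad\|y/D\|\leq4/7.$$
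By \eqref{block} there is therefore $\varepsilon>0$, independent of $a$ and $b$, with the following property. For $|z|\leq\varepsilon$ and $x\in\mathcal D$, we have $P(z)x=D_z\,x'$, where $x'\in\mathcal D$ and $D_z/(ab)$ lies in a fixed compact subset of the open right half-plane.

Apply $P_l(z),\dots,P_1(z)$ in turn to $(1,0,0)$. Let $\Phi(z)$ be the sum of the principal logarithms of the resulting factors $D_z$. Then $e^{\Phi(z)}$ is the upper left entry of $\pi_z(\gamma_l)\hat t_l$. The function $\Phi$ is holomorphic for $|z|<\varepsilon$, real for real $z$, and satisfies $|\Phi(z)-\Phi(0)|\leq Cl$. As $\Phi'(0)$ is real, Cauchy's estimates give
$$\re\Phi(i\theta)\geq\Phi(0)-Cl\theta^2\qquad(|\theta|\leq\varepsilon/2).$$
At $z=0$ every factor is at least $2$, so $l\leq\Phi(0)/\log2$. Finally $e^{\Phi(0)}$ is the largest entry of $w_l$.
\end{proof}

\begin{theorem}\label{sharp}
The surface $X_n$, for which $g=2n+1$ and $N=8n$, satisfies
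$$\lambda_{k+1}\geq 1-C\,\frac{k^2}{gN}.$$
\end{theorem}
\begin{proof}
We may assume $\theta_0<\pi$. Let $\theta=2\pi j/n$ with $0<|\theta|\leq\theta_0$. The representation $\pi_{i\theta}$ defines a flat bundle over $\Gamma\backslash\mathbb H$ with quasi-unipotent monodromy at the cusps. So Oseledets' theorem applies to it over the geodesic flow (see \cite{EKMZ} for the integrability). We normalize time so that the standard representation has exponents $\pm1$.

By \eqref{exact}, the spectrum consists of four zeros and the spectrum of $H^1(X,\chi_{i\theta})$. The latter is symmetric, because this summand of \eqref{split} carries an invariant nondegenerate Hermitian form. Let $\Lambda(\theta)$ be the top exponent.

Let $\xi=[a_1;b_1,a_2,b_2,\dots]>1$ be irrational. Then $w_l^{-1}\xi\in[1,\infty]$ and $w_l^{-1}\infty\in[-1,0]$. These are disjoint compact arcs of $\partial\mathbb H$. So the points $w_l\cdot i$, and hence the points $\gamma_l\cdot i$, stay within bounded distance of the geodesic from $\infty$ to $\xi$, and they tend to $\xi$. By Oseledets' theorem and the symmetry of the spectrum, for almost every $\xi$,
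$$\Lambda(\theta)=\lim_{l\to\infty}\frac{\log\|\pi_{i\theta}(\gamma_l)\|}{\log\|w_l\|}.$$
Proposition \ref{growth} gives $\Lambda(\theta)\geq1-C\theta^2$.

Put $J=\lceil k/2\rceil$. Suppose $2\pi J/n\leq\theta_0$. Then each of the $2J+1$ summands of \eqref{split} with $|j|\leq J$ has an exponent at least $1-CJ^2/n^2$; for $j=0$ it is the exponent $1$. So $\lambda_{k+1}\geq\lambda_{2J+1}\geq1-Ck^2/n^2$. Otherwise $k\geq cn$, and the same inequality follows from $\lambda_{k+1}\geq0$ after enlarging $C$. Since $gN\leq24n^2$, the theorem follows.
\end{proof}

\begin{remark}
Every vertex of $X_n$ is a zero. So the holonomies of its saddle connections are the primitive integer vectors, each occurring $N$ times. After rescaling to area one this gives $c_\mu=3N^2/\pi$. Thus Theorem \ref{sv} is optimal up to the factor $\log(2g/k)$.
\end{remark}

\section{Applications}
\paragraph{\textbf{The smallest gap}}
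\begin{corollary}\label{order}
For $N\geq8$, the minimum of $1-\lambda_2$ over square-tiled surfaces of genus at least two with at most $N$ squares lies between $cN^{-2}$ and $CN^{-2}$. For $g\geq3$, its minimum over square-tiled surfaces of genus at most $g$ whose vertices are all zeros lies between $cg^{-2}$ and $Cg^{-2}$.
\end{corollary}
\begin{proof}
A tiling with $N$ squares in genus $g$ has $N-(2g-2)$ vertices. So $g\leq N$, and $N\leq4g-4$ if all vertices are zeros. The lower bounds follow from Theorem \ref{main}. For the upper bounds use the largest admissible $X_n$.
\end{proof}

The lower bound $cg^{-2}$ applies to every normal square-tiled surface of genus $g\geq2$, since its deck group is transitive on the vertices.

\paragraph{\textbf{Pseudo-Anosov maps}}
\begin{corollary}
Let $\varphi$ be an affine pseudo-Anosov map of a square-tiled surface of genus $g\geq2$ with $N$ squares, with derivative in $SL_2(\Z)$. Let $\nu_1\geq\nu_2\geq\cdots$ be the moduli of its eigenvalues on $H^1$. Then
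$$\nu_2\leq\nu_1\,e^{-c/(gN)}.$$
\end{corollary}
\begin{proof}
The axis of $\varphi$ is a closed orbit of period $t_0=\log\nu_1>\log2$. The volume estimate in the proof of Lemma \ref{control} gives
$$\log(\nu_1\nu_2)\leq\int_0^{t_0}(1+\sigma_2)\,dt .$$
Along the orbit the unimodular lattice of the base torus is periodic, so no vector is shortest at all times. At some time two independent vectors are both shortest, and their length is at least $1$. During the following time $\log2$, all nonzero lattice vectors have length at least $1/2$. On this interval $R_0\leq48g$, so $1-\sigma_2\geq c/(gN)$ by Proposition \ref{pointwise}.
\end{proof}

\paragraph{\textbf{Harder--Narasimhan polygons}}
For a Teichm\"uller curve, let $1=s_1\geq\dots\geq s_g$ be the Harder--Narasimhan slopes of the Hodge bundle, counted with multiplicity and divided by the degree of the tautological line bundle. Eskin, Kontsevich, M\"oller and Zorich proved that $\sum_{i\leq k}(\lambda_i-s_i)\geq0$ for all $k$ \cite{EKMZ}. This difference is at most $g$. It can have that order in the principal stratum.

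\begin{corollary}
For all large $n$, the Teichm\"uller curve of $X_n$ satisfies
$$\max_k\sum_{i\leq k}(\lambda_i-s_i)\geq cg .$$
\end{corollary}
\begin{proof}
By the slope bound of \cite{YZ}, a Teichm\"uller curve in $\Omega\mathcal M_g(1^{2g-2})$ has $s_i\leq1/2$ for $i\geq2$. By Theorem \ref{sharp}, $\lambda_i\geq3/4$ for $i\leq cg$.
\end{proof}

\end{document}
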